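# A Momentum Threshold for the Loss of Dispersion in the Fermi–Pasta–Ulam Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how strong a localized excitation of the FPU-$\beta$ lattice must be in order not to spread like a linear wave. Suppose the free end receives a kick larger than $\pi/(2\sqrt6)\approx0.641$ that is not an odd multiple of this number. We prove that the anharmonic energy, integrated up to time $T$, is then at least $cT^{1/4}$ for all large $T$. For the harmonic motion the same integral is $O(\log^2T)$. The result extends to summable initial data of any energy, with the kick replaced by a conserved momentum. The threshold in our estimate cannot be lowered.

## I. INTRODUCTION

The experiment of Fermi, Pasta and Ulam (FPU) [1] led Zabusky and Kruskal to the soliton [2]. FPU lattices are now known to carry exact solitary waves [3], and small waves are stable when the potential has a cubic term [4,5]. Much less is known about when such a wave is created from given initial data.

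Wen, Tao and Wei [6] studied the FPU-$\beta$ lattice by kicking its free end, a method also used in Ref. [7]. Their simulations suggest a transition from solitons to solitary waves near the energy $0.1$. They also found that a kick of size $0.7$ looks harmonic for a long time and has released a soliton by $t=2\times10^5$.

The rigorous theory does not reach this experiment. Mielke and Patz [8] proved that small localized data decay at the linear rate when the nonlinear force has degree higher than four. The approximation by the Korteweg–de Vries (KdV) and modified KdV equations [9,10] needs data of small amplitude $\varepsilon$ and long wavelength, and it holds for times of order $\varepsilon^{-3}|\log\varepsilon|$. For the modified KdV equation itself, the work of Klaus and Shaw [11] shows that a positive pulse contains a soliton exactly when its area exceeds $\pi/2$. A kick is neither small nor smooth, and the lattice is not integrable.

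In this work we show that the area threshold nevertheless acts on the lattice, with no correction to its value, at any energy and for all times. Above it, the anharmonic energy cannot decay faster than $t^{-3/4}$ on average, while the harmonic rate is $t^{-1}\log t$. Below it, our uniform estimate is false. To our knowledge, no such result was known for general localized data. We prove the loss of linear dispersion, and not convergence to a solitary wave.

The proof uses the Lax pair of Hirota's self-dual network [12,13]. The invariants of a nearby integrable lattice were applied to FPU in Ref. [14], with the Toda lattice and thermal data. We also borrow the idea of obtaining smoothing from Lax-pair densities [15], and that of interaction Morawetz estimates [16]. The new step is to couple the Jost solution of the integrable lattice to the exact FPU energy density. This controls a winding number without any smallness assumption on the solution.

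## II. ANALYSIS IN THE WEAKLY NONLINEAR LIMIT

We use the Hamiltonian of Ref. [6],
$$H=\sum_{n\in\mathbb Z}\Big[\frac{p_n^2}{2}+V(r_n)\Big],\qquad V(r)=\frac{r^2}{2}+\frac{r^4}{4},\qquad r_n=q_{n+1}-q_n,$$
whose equations of motion are
$$\dot r_n=p_{n+1}-p_n,\qquad \dot p_n=V'(r_n)-V'(r_{n-1}).\tag{1}$$
The initial data lie in $\ell^1\times\ell^1$. Conservation of $H$ bounds $|r_n|$, so by Gronwall's inequality the solution is global and $C^1$ with values in this space. The right-going and left-going momenta $M_\pm$ are conserved. We write
$$M_\pm=\frac12\sum_n(p_n\mp r_n),\qquad M_c=\frac{\pi}{2\sqrt6},\qquad U(T)=\int_0^T\sum_nr_n(t)^4\,dt .$$
Thus $U/4$ is the time integral of the anharmonic energy. For a solitary wave, $U$ grows linearly.

**Theorem 1.** *For every $H_0>0$ and $0<\eta<1$ there are $c,C>0$ with the following property. Suppose that $H\le H_0$, and that $M=M_+$ or $M=M_-$ satisfies*
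$$|M|>M_c,\qquad|\cos(\sqrt6M)|\ge\eta .$$
*Let $\lambda$ be a positive integer with $\sum_{|n|>\lambda}(|p_n(0)|+|r_n(0)|)\le\eta/20$. Then*
$$U(T)\ge c\min\{T/\lambda^3,\;T^{1/4}\}\qquad\text{for all }T\ge C\lambda^3.\tag{2}$$

Every summable initial state has such a width $\lambda$. Hence $U(T)\ge cT^{1/4}$ for large $T$ whenever $|M|>M_c$ and $M$ is not an odd multiple of $M_c$.

**Theorem 2.** *Let $0<M<M_c$. There are initial data supported in $|n|\le\lambda$, for $\lambda=1,2,\dots$, with $M_+\to M$ and $H\to0$, such that*
$$\lim_{K\to\infty}\ \limsup_{\lambda\to\infty}\ U(K\lambda^3)/K=0 .$$
*Therefore Theorem 1 is false if $M_c$ is replaced by any smaller number.*

We prove Theorem 2 here and Theorem 1 in Sec. IV. Both proofs use the single sequence
$$a_{2n}=\sqrt{3/2}\;p_n,\qquad a_{2n+1}=-\sqrt{3/2}\;r_n .$$
In these variables Eq. (1) reads
$$\dot a_m=F_{m-1}-F_{m+1},\qquad F_m=a_m+\beta_ma_m^3,\qquad\beta_m=\frac{1-(-1)^m}{3}.\tag{3}$$
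The energy density $E_m=a_m^2/2+\beta_ma_m^4/4$ satisfies
$$\dot E_m=\Phi_m-\Phi_{m+1},\qquad\Phi_m=F_{m-1}F_m,\qquad\sum_mE_m=\tfrac32H.\tag{4}$$
We put $\mu=\sum_ma_m=\sqrt6M_+$ and $N(t)=\sum_ma_m^4$. The threshold is $|\mu|=\pi/2$.

*Proof of Theorem 2.* Choose $0\le\psi_0\in C_c^\infty(-1,1)$ with $\int\psi_0=\sqrt6M<\pi/2$. Put $\varepsilon=1/\lambda$ and $a_m(0)=\varepsilon\psi_0(\varepsilon m)$. Let $\psi(x,s)$ be the Schwartz solution of
$$\psi_s+6\psi^2\psi_x+\psi_{xxx}=0,\qquad\psi(\cdot,0)=\psi_0 .$$

We first compare the lattice with $\psi$, as in Refs. [9,10]. Define
$$A_m=\varepsilon\psi+(-1)^m\varepsilon^3\psi^3/6,\qquad x=\varepsilon(m-2t),\quad s=\varepsilon^3t/3 .$$
Taylor expansion shows that $\mathcal R_m=\dot A_m-F_{m-1}(A)+F_{m+1}(A)$ satisfies $\|\mathcal R\|_2\le C_K\varepsilon^{11/2}$ for $t\le K\varepsilon^{-3}$. Let $w=a-A$ and
$$\mathcal D=\sum_m[E_m(a)-E_m(A)-F_m(A)w_m]\ \ge\ \tfrac12\|w\|_2^2 .$$
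The difference operator in Eq. (3) is skew, so
$$\dot{\mathcal D}=\langle F(a)-F(A)-F'(A)w,\dot A\rangle-\langle F(a)-F(A),\mathcal R\rangle .$$
While $\|w\|_2\le\varepsilon$, this gives $|\dot{\mathcal D}|\le C_K(\varepsilon^3\mathcal D+\varepsilon^{11/2}\mathcal D^{1/2})$. Since $\mathcal D(0)=O(\varepsilon^5)$, we obtain $\|w\|_2\le C_K\varepsilon^{5/2}$ on the whole interval for small $\varepsilon$. Consequently
$$\lim_{\lambda\to\infty}\int_0^{K\lambda^3}N\,dt=3\int_0^{K/3}\|\psi\|_4^4\,ds\le3\|\psi_0\|_2^2\int_0^{K/3}\|\psi\|_\infty^2\,ds .$$

It remains to show that $\|\psi(\cdot,s)\|_\infty\to0$. Finer asymptotics are in Ref. [17]. For completeness we give a short argument in the manner of Deift and Zhou [18].

Because $\|\psi_0\|_1<\pi/2$, the Zakharov–Shabat problem has no eigenvalues [11]. It has no spectral singularities either, since for a real spectral parameter the Jost solution turns through an angle of at most $\|\psi_0\|_1$. Inverse scattering [17] then gives a Schwartz reflection coefficient $\kappa$ and the formula $|\psi|=2|\lim_{\zeta\to\infty}\zeta\Psi_{12}|$. Here $\Psi-1$ belongs to the Hardy spaces $H^2_\pm$ of the two half planes, and on the real line
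$$\Psi_+=\Psi_-v,\qquad v=\begin{pmatrix}1+|\kappa|^2&\bar\kappa e^{-2i\Theta}\\ \kappa e^{2i\Theta}&1\end{pmatrix},\qquad\Theta=4s\zeta^3+x\zeta .$$

Let $I=(-\zeta_0,\zeta_0)$ be the set, possibly empty, where $\Theta'<0$, and put
$$\chi(\zeta)=\exp\Big(\frac1{2\pi i}\int_I\frac{\log(1+|\kappa(\zeta')|^2)}{\zeta'-\zeta}\,d\zeta'\Big).$$
Both $\chi$ and $\chi^{-1}$ are bounded uniformly in $\zeta_0$. Factor $v$ as upper times lower triangular off $I$, and as lower times diagonal times upper on $I$. The jump of $\tilde\Psi=\Psi\chi^{-\sigma_3}$ becomes $\tilde v=(1-w_-)^{-1}(1+w_+)$. The nonzero entry of $w_\pm$ is a uniformly bounded amplitude times $e^{\pm2i\Theta}$ off $I$, and times $e^{\mp2i\Theta}$ on $I$. These amplitudes depend continuously in $L^1\cap L^2$ on $\zeta_0\in[0,\infty]$.

Take any sequence $(x,s)$ with $s\to\infty$, and pass to a subsequence on which $\zeta_0$ converges. Approximate the limiting amplitudes by smooth functions whose compact supports avoid the limit points $\pm\zeta_0$. On these supports the phase of $w_+$ increases, and that of $w_-$ decreases, at a rate comparable to $s+|x|$. If $C_\pm$ are the Cauchy boundary operators, integration by parts gives
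$$\|C_-w_+\|_2+\|C_+w_-\|_2+\Big|\int w_+\Big|+\Big|\int w_-\Big|\to0 .$$

Let $\Psi^0$ be $1$ plus the Cauchy integral of $w_++w_-$. Then $\Psi^0_\pm=1\pm w_\pm+o(1)$ in $L^2$. Hence $Z=(\tilde\Psi-\Psi^0)\chi^{\sigma_3}$ satisfies $Z_\pm\in H^2_\pm$ and $Z_+=Z_-v+o(1)$. Pair this identity with $Z_-$. Since $H^2_+\perp H^2_-$ and $v\ge(2+\|\kappa\|_\infty^2)^{-1}$, we get $\|Z_-\|_2\to0$. Therefore
$$\int(\tilde\Psi_+-\tilde\Psi_-)=\int\tilde\Psi_-(\tilde v-1)=\int(w_++w_-)+o(1)\to0 .$$
The $(1,2)$ entry on the left has modulus $\pi|\psi(x,s)|$, so $\|\psi\|_\infty\to0$.

Finally, Eq. (2) would give $U(K\lambda^3)\ge cK$ for $\lambda\ge K\ge C$. This proves the last assertion. ∎

## III. HARMONIC LIMIT AND INTEGRABLE LIMIT

From now on, constants depend only on $H_0$ and $\eta$. In particular $\sup_{m,t}|a_m|\le C$.

The harmonic lattice has $F_m=a_m$, and its solution is the convolution of the data with the Bessel functions $J_m(2t)$. For summable data this gives $N(t)\le\mathrm{const}\cdot\log(2+t)/(1+t)$ [8], so $U(T)=O(\log^2T)$. The harmonic dispersion relation also lets us control the momenta by the strains in the nonlinear lattice.

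**Lemma 1.** *Every solution of Eq. (1) with $H\le H_0$ satisfies $\int_0^TN\,dt\le C(1+U(T))$.*

*Proof.* Let $\Lambda$ and $\mathcal H$ be the Fourier multipliers $2\sin(\xi/2)$ and $-ie^{i\xi/2}$ on $0<\xi<2\pi$. The operator $\mathcal H$ is a discrete Hilbert transform, so it and its inverse are bounded on $\ell^4$. With $\tilde p=\mathcal Hp$, Eq. (1) becomes $\dot r=-\Lambda\tilde p$ and $\dot{\tilde p}=\Lambda V'(r)$. Thus
$$(\tilde p+r)(t)=e^{-t\Lambda}(\tilde p+r)(0)+\int_0^t\Lambda e^{-(t-t')\Lambda}\,(V'(r)+r)(t')\,dt' .$$

The Sobolev inequality $\|f\|_4\le C\|\Lambda^{1/4}f\|_2$ and Minkowski's inequality give $\int_0^\infty\|e^{-t\Lambda}f\|_4^4\,dt\le C\|f\|_2^4$. This bounds the first term.

The operator $\Lambda$ is the square root of minus the discrete Laplacian, so $e^{-t\Lambda}$ is a symmetric Markov semigroup. For such semigroups the integral operator above is bounded on $L^4(0,\infty;\ell^4)$, by maximal regularity [19]. Since $|V'(r)+r|\le C|r|$, the lemma follows. ∎

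Hirota's integrable lattice is Eq. (3) with $F_m$ replaced by $\tan a_m$. Its cubic coefficient $1/3$ is the average of $\beta_m$. We apply its scattering problem [13] to the FPU solution.

Fix $0<h\le1$, and put $z=e^{-h}$ and $\delta=z^{-2}-z^2$. Define
$$D=\begin{pmatrix}1&0\\0&z\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad S=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$
$$G_m=De^{a_mJ}D=\begin{pmatrix}\cos a_m&-z\sin a_m\\z\sin a_m&z^2\cos a_m\end{pmatrix}.$$
Then $\|G_m\|\le1$ and $\|G_m-D^2\|\le|a_m|$. With $\mathbf e=(1,0)^{\mathsf T}$, the Jost solution is
$$u_m=(x_m,y_m)^{\mathsf T}=\lim_{n\to\infty}G_mG_{m+1}\cdots G_n\mathbf e,\qquad u_m=G_mu_{m+1}.$$
The bounds on $G_m$ give
$$|u_m-\mathbf e|\le\sum_{j\ge m}|a_j|,\qquad|u_m-D^{2(n-m)}u_n|\le\sum_{m\le j<n}|a_j|\quad(m<n).\tag{5}$$
Hence $u_m\to\tau\mathbf e$ as $m\to-\infty$, for a real number $\tau(t)$. All these limits are uniform on compact time intervals.

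Put $\rho_m=|u_m|^2$. Since rotations preserve length,
$$\begin{aligned}\rho_{m+1}-\rho_m&=(z^{-2}-1)\big[y_m^2+(z^{-1}y_m\cos a_m-x_m\sin a_m)^2\big],\\ \rho_m-\rho_{m-1}&=(1-z^2)\big[y_m^2+(zy_m\cos a_{m-1}+x_m\sin a_{m-1})^2\big].\end{aligned}\tag{6}$$
It follows that
$$\tau^2\le\rho_m\le1,\qquad\sum_my_m^2\le\frac1{2h}.\tag{7}$$

We next define the winding number through a Prüfer angle, as is done in the continuum [11]. Let $f$ be the time-$2h$ map of $\theta'=-\sin\theta\cos\theta$, which describes the action of $D^2$ on angles. It satisfies $|f(\theta)-\theta|\le h$. On $|\theta-k\pi|\le\pi/2$ it does not increase the distance to $k\pi$. On $|\theta|\le\pi/4$ it satisfies $|f(\theta)|\le e^{-h}|\theta|$.

The argument $\theta_m$ of $D^{-1}u_m$ is determined, continuously in $t$, by
$$\theta_m=a_m+f(\theta_{m+1}),\qquad\lim_{m\to+\infty}\theta_m=0.\tag{8}$$
If $\tau\ne0$, then $\theta_m$ approaches $\pi\mathbb Z$ as $m\to-\infty$, and its steps are at most $|a_m|+h$. It therefore converges to $\nu\pi$ for an integer $\nu$. The convergence is locally uniform in time, so $\nu$ is constant on every time interval where $\tau\ne0$.

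**Lemma 2.**

*(a) If $\tau\ne0$ and $\nu\ne0$, then $N\ge c_0h^3$ with an absolute constant $c_0>0$.*

*(b) Under the assumptions of Theorem 1 with $M=M_+$, if $h\le\eta/(112\lambda)$, then $|\tau(0)|\ge3\eta/4$ and $\nu(0)\ne0$.*

*Proof.* (a) Let $m$ be the largest index with $|\theta_m|\ge\pi/4$. Iterating Eq. (8) gives
$$\frac\pi4\le\sum_{j\ge0}e^{-hj}|a_{m+j}|\le Ch^{-3/4}N^{1/4}.$$

(b) Put $n=2\lambda+1$ and $\alpha=\sum_{|m|>n}|a_m(0)|$. Both $\alpha$ and $(2n+1)h$ are at most $\eta/16$. For $|m|\le n$, replace $G_m$ by $e^{a_mJ}$, at a cost of $2h$ each. Using Eq. (5) on the two tails, we find
$$|\tau(0)-\cos\mu|\le2\alpha+2(2n+1)h\le\eta/4 .$$

Likewise Eq. (8) gives $|\theta_{-n}-\mu|\le2\alpha+(2n+1)h\le3\eta/16$. Let $k\pi$ be the multiple of $\pi$ nearest to $\mu$. Then $k\ne0$ and $|\mu-k\pi|\le\pi/2-\eta$. The sites to the left of $-n$ increase the distance to $k\pi$ by at most $\alpha$ in total. Thus $\nu(0)=k$. ∎

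## IV. TRANSITION TO NONLINEAR BEHAVIOR IN THE FPU LATTICE

In Hirota's lattice $\tau$ is conserved. We show that in the FPU lattice it changes appreciably only when $\int N\,dt$ is large. Define
$$B_m=\begin{pmatrix}0&-(z^{-1}F_{m-1}+zF_m)\\zF_{m-1}+z^{-1}F_m&-\delta\end{pmatrix}.$$
Multiplying the matrices and using Eq. (3), we obtain the exact identity
$$\dot G_m=B_mG_m-G_mB_{m+1}+z\delta\,\gamma_mS,\tag{9}$$
where
$$\gamma_m=\sin a_m-F_m\cos a_m=\tfrac13(-1)^ma_m^3+O(a_m^4).\tag{10}$$
The alternating sign in the defect $\gamma_m$ is the essential point.

Differentiate the finite products that define $u_m$, and pass to the limit using $B_n\mathbf e\to0$. This gives
$$\dot u_m=B_mu_m+z\delta\sum_{j\ge m}\gamma_j\,G_m\cdots G_{j-1}Su_{j+1}.$$
Therefore
$$\dot\rho_m=-2\delta y_m^2+2(z^{-1}-z)(F_m-F_{m-1})x_my_m+g_m,\tag{11}$$
with
$$g_m=2z\delta\sum_{j\ge m}\gamma_jQ_j,\qquad Q_j=\xi_j\cdot Su_{j+1}.$$
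Here $\xi_j$ depends on $m$ and is defined by $\xi_m=u_m$ and $\xi_{j+1}=G_j^{\mathsf T}\xi_j$, so that $|\xi_j|\le1$.

We use the notation
$$b_m=|a_{m-1}|+|a_m|,\qquad d_m=|a_m-a_{m-1}|,$$
$$W=h\int_0^T(N+h^3)\,dt,\qquad X=\sup_{k\in\mathbb Z}\ h\int_0^T\sum_md_m^2\,y_{m+k}^2\,dt .$$
The quantity $X$ is finite by energy conservation. In the next two lemmas we assume that
$$|\tau(t)|\ge\eta/2\qquad\text{on }[0,T].\tag{12}$$

**Lemma 3.** *Under assumption (12), $\displaystyle\int_0^T\sup_m|g_m|\,dt\le C\big(\sqrt{WX}+W\big)$.*

*Proof.* We first bound $Q_j$ independently of $m$. The product $\xi_j\cdot u_j$ equals $\rho_m$ for all $j\ge m$, so
$$\xi_j=\frac{\rho_m}{\rho_j}u_j+\omega_jJu_j,\qquad\omega_m=0 .$$
The matrices satisfy
$$G_j^{\mathsf T}JG_j=z^2J,\qquad G_jJ=JG_j-(1-z^2)(\cos a_j)S .$$
Inserting these in $\rho_{j+1}\omega_{j+1}=\xi_j\cdot G_jJu_{j+1}$ gives
$$\omega_{j+1}=z^2\omega_j-(1-z^2)\cos a_j\,\frac{\rho_m}{\rho_j\rho_{j+1}}\;u_j\cdot Su_{j+1}.$$
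By Eqs. (7) and (12), $|\omega_{j+1}|\le z^2|\omega_j|+Ch(|y_j|+|y_{j+1}|)$. Hence $Q_j$ and the second component of $\xi_j$ are both bounded by $CY_j$, where
$$Y_j=|y_{j+1}|+|y_j|+h\sum_{k\ge0}z^{2k}|y_{j-k}| .$$
This is a sum of translates of $|y|$ with bounded total weight. Minkowski's inequality and Eq. (7) yield
$$Y_j\le C,\qquad\sum_jY_j^2\le\frac Ch,\qquad h\int_0^T\sum_jd_{j+1}^2Y_j^2\,dt\le CX.\tag{13}$$

Next, $\|G_j-D^2\|\le|a_j|$, and $D^2-1$ acts only on second components. Thus
$$|Q_{j+1}-Q_j|\le|\xi_{j+1}-\xi_j|+|u_{j+2}-u_{j+1}|\le b_{j+1}+Ch(Y_j+Y_{j+1}).$$
In the sum defining $g_m$, group the indices in the pairs $(m,m+1),(m+2,m+3),\dots$. By Eq. (10) and Young's inequality, the pair $(j,j+1)$ contributes at most
$$Ch\big(|a_j^3Q_j-a_{j+1}^3Q_{j+1}|+b_{j+1}^4\big)\le Ch\big(b_{j+1}^2d_{j+1}Y_j+b_{j+1}^4+h^4Y_j^4+h^4Y_{j+1}^4\big).$$
Summing over the pairs, we get
$$\sup_m|g_m|\le Ch\Big[N^{1/2}\Big(\sum_jd_{j+1}^2Y_j^2\Big)^{1/2}+N+h^3\Big].$$
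Integrate in time and use the Cauchy–Schwarz inequality and Eq. (13). ∎

The next lemma is the interaction estimate. Short waves travel more slowly than sound, so their energy can cross the region where $y$ is large only once.

**Lemma 4.** *Under assumption (12), $X\le C(1+W)$.*

*Proof.* Add the two identities in Eq. (6), with index $n$, and expand the squares. The coefficient of $x_n^2$ is $O(hb_n^2)$. The coefficient of $y_n^2$ is
$$z^{-4}-z^4+O(hb_n^2)=2\delta+O(h^3+hb_n^2).$$
The coefficient of $x_ny_n$ is
$$-(z^{-3}-z^{-1})\sin2a_n+(z-z^3)\sin2a_{n-1}=O(hd_n+h^2b_n).$$
Put $\Gamma_n=d_n|y_n|+b_n^2+h^2y_n^2$. Since $2hb_n|y_n|\le b_n^2+h^2y_n^2$, we conclude that
$$\tfrac12(\rho_{n+1}-\rho_{n-1})=\delta y_n^2+O(h\Gamma_n).\tag{14}$$
Also $|F_n-F_{n-1}|\le d_n+Cb_n^3$, so Eq. (11) gives
$$\dot\rho_n=-2\delta y_n^2+O(h\Gamma_n)+g_n.\tag{15}$$

Let $\bar E_m=(E_{m-1}+E_m)/2$. For $k\in\mathbb Z$ define
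$$\mathcal I_k=\sum_m\rho_{m+k}\bar E_m,\qquad0\le\mathcal I_k\le\tfrac32H_0 .$$
Write $n=m+k$. Equation (4) and summation by parts give
$$\dot{\mathcal I}_k=\sum_m\Big[\tfrac12(\rho_{n+1}-\rho_{n-1})\Phi_m+\dot\rho_n\bar E_m\Big].$$
Both $\Phi_m$ and $\bar E_m$ are $O(b_m^2)$, and
$$\Phi_m-2\bar E_m=-\tfrac12d_m^2+O(b_m^4).$$
Equations (14) and (15) therefore imply
$$\dot{\mathcal I}_k\le-\frac\delta2\sum_md_m^2y_{m+k}^2+Ch\sum_m\big(b_m^2\Gamma_{m+k}+b_m^4\big)+C\sup_n|g_n| .$$

By Eq. (7), the middle term is at most
$$Ch\Big[N^{1/2}\Big(\sum_nd_n^2y_n^2\Big)^{1/2}+N+h^3\Big].$$
Integrate over $[0,T]$, use $\delta\ge4h$ and Lemma 3, and take the supremum over $k$. The result is $X\le C(1+\sqrt{WX}+W)$. Since $X$ is finite, the lemma follows. ∎

Now integrate Eq. (11) in time and let $m\to-\infty$. The first two terms on its right disappear by dominated convergence. Lemmas 3 and 4 then give the almost conservation law
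$$|\tau(T)^2-\tau(0)^2|\le C_1\big(\sqrt W+W\big),\tag{16}$$
valid whenever assumption (12) holds. The constant $C_1$ is independent of $h$ and $T$.

*Proof of Theorem 1.* The reflection $q_n\mapsto q_{-n}$ exchanges $M_+$ and $M_-$, and it increases the width $\lambda$ by at most one. We may therefore take $M=M_+$. Choose $W_0>0$ with $C_1(\sqrt{W_0}+W_0)\le\eta^2/4$. Given $T>0$, set
$$h=\min\Big\{\frac{\eta}{112\lambda},\ \Big(\frac{W_0}{2T}\Big)^{1/4}\Big\}.$$

If $h\int_0^TN\,dt>W_0/2$, then immediately
$$\int_0^TN\,dt\ge(W_0/2)^{3/4}\,T^{1/4}.$$

Otherwise $W\le W_0$. Lemma 2(b) gives $\tau(0)^2\ge9\eta^2/16$ and $\nu(0)\ne0$. On every initial time interval where $\tau^2\ge\eta^2/4$, Eq. (16) improves this bound to $\tau^2\ge5\eta^2/16$. By continuity, $\tau$ does not vanish on $[0,T]$, so $\nu$ remains nonzero there. Lemma 2(a) now gives
$$\int_0^TN\,dt\ge c_0h^3T .$$

In both cases $\int_0^TN\,dt\ge c\min\{T/\lambda^3,T^{1/4}\}$. Lemma 1 transfers this bound to $U$, up to an additive constant. That constant is absorbed when $T\ge C\lambda^3$ with $C$ large. ∎

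We finally return to the experiment of Ref. [6].

**Corollary.** *Let the lattice $n\ge1$ have a free end and start at rest, except that $p_1(0)=P$. If $|P|>\pi/(2\sqrt6)$ and $P$ is not an odd multiple of $\pi/(2\sqrt6)$, there is $c(P)>0$ such that, for all large $T$,*
$$\frac1T\int_0^T\sum_{n\ge1}r_n^4\,dt\ge c(P)\,T^{-3/4}.$$

*Proof.* Extend the motion by $q_{1-n}=q_n$. Then $r_0=0$ and $r_{-n}=-r_n$. Because $V$ is even, the extension solves Eq. (1) on $\mathbb Z$ with $p_0(0)=p_1(0)=P$. Thus $M_+=P$, and Theorem 1 applies with $\lambda=1$. ∎

## V. CONCLUSION AND DISCUSSION

We have found an explicit threshold, $M_c=\pi/(2\sqrt6)$, above which a localized excitation of the FPU-$\beta$ lattice cannot disperse like a linear wave. It is a threshold in a conserved momentum, and its value depends neither on the energy nor on the shape of the excitation. It equals half the momentum of a small soliton, and it is optimal for the estimate (2).

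The value is also independent of the higher terms of the potential. Let $V\in C^5$ be positive away from zero and tend to infinity, with $V=r^2/2+\beta r^4/4+O(|r|^5)$ and $\beta>0$. The proof of Theorem 1 uses only these properties. It holds with $\sqrt6$ replaced by $\sqrt{6\beta}$, after rescaling the amplitudes.

The Corollary covers both FPU kicks simulated in Ref. [6], $P=0.7$ and $P=1.5$. The smaller one is only $9\%$ above $M_c$, which offers an explanation for the very slow separation of its soliton. The threshold reported there for inelastic collisions is a separate question, which we have not addressed.

Three points are not settled here. First, we expect a kick above $M_c$ to release a solitary wave, so that $U$ grows linearly, but we have proved only the growth $T^{1/4}$. Second, we expect every kick below $M_c$ to disperse, but Theorem 2 establishes dispersion only for long waves on the modified KdV time scale. Third, the isolated values $\pm3M_c,\pm5M_c,\dots$ are excluded, because there $\tau(0)\to0$ as $h\to0$.
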